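\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\om}{\omega}

\begin{document}

\title[The Streets--Tian problem on strongly pseudoconvex manifolds]
{The Streets--Tian problem on strongly pseudoconvex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53C55 (primary), 32F10, 32Q15 (secondary)}
\keywords{Hermitian-symplectic metrics; balanced metrics; pluriclosed metrics; $1$-convex manifolds; Du Bois singularities}

\begin{abstract}
We construct, in every complex dimension $n\geq3$, a strongly pseudoconvex manifold which is Hermitian-symplectic and balanced but is not K\"ahler, even near its exceptional set. We also give two conditions on the contracted singularities under which a Hermitian-symplectic metric forces the existence of a K\"ahler metric near the exceptional set, and we show that neither condition can be omitted.
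\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The K\"ahler condition $d\om=0$ on the fundamental form of a Hermitian manifold $M^n$ can be weakened in several ways. The metric is {\em pluriclosed} if $\partial\bar\partial\om=0$, and {\em balanced} if $\om^{n-1}$ is closed. It is {\em Hermitian-symplectic} if $\om=\Omega^{1,1}$ for a closed real $2$-form $\Omega$. Such an $\Omega$ is a symplectic form taming the complex structure, and will be called a {\em taming form}. Hermitian-symplectic metrics are pluriclosed.

Streets and Tian \cite[Question 1.7]{ST} asked whether a compact Hermitian-symplectic manifold must be K\"ahler. We are concerned with the same question on strongly pseudoconvex, or {\em $1$-convex}, manifolds. These are the complex manifolds which become Stein spaces after a compact analytic subset $S$, the {\em exceptional set}, is contracted to finitely many points.

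\begin{problem}\label{prob}
Let $M^n$ be a $1$-convex manifold with a Hermitian-symplectic metric. Does $M$, or at least a neighborhood of $S$, admit a K\"ahler metric?
\end{problem}

Every $1$-convex surface is K\"ahler, so the problem starts in dimension $3$. Holomorphic convexity alone would be too weak a hypothesis. Indeed, the total space of the Kuranishi family of a complex $2$-torus has a taming form, while no nonzero real class is of type $(1,1)$ on all of its fibers. On a $1$-convex manifold there are no such families, as all compact subvarieties of positive dimension lie in $S$.

The compact case is now understood. Verbitsky \cite{Verbitsky} answered the question for twistor spaces, and Chiose \cite{Chiose} for manifolds bimeromorphic to K\"ahler manifolds. Ren and Tang \cite{RT} treated threefolds, and Chen and Zheng \cite{CZ2} gave an affirmative answer in all dimensions. The related conjecture of Fino and Vezzoni \cite{FV} says that a compact manifold with a balanced metric and a pluriclosed metric is K\"ahler. It was proved for compact quotients of homogeneous spaces with compact isotropy by Kwong \cite{Kwong}, and in general by Chen and Zheng \cite{CZ1} and by Conti and Marigliano \cite{CM}.

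In the $1$-convex setting, Col\c toiu \cite{Coltoiu} found a non-K\"ahler threefold whose exceptional set is a curve. Alessandrini and Bassanelli \cite{AB} showed that, when $\dim S=1$, the only obstruction to a K\"ahler metric is an effective curve homologous to zero. A taming form excludes such a curve, so their theorem answers Problem \ref{prob} affirmatively in that case. Alessandrini, Bassanelli and Leoni \cite{ABL} constructed closed positive $(p,p)$-forms for $p>\dim S$. To our knowledge, Problem \ref{prob} has not been settled for $\dim S\geq2$.

The exceptional set is always Moishezon, so one might expect Chiose's theorem to carry over. Our main result shows that it does not.

\begin{theorem}\label{thm:main}
For every $n\geq3$ there is a $1$-convex manifold $M^n$ which admits a complete Hermitian-symplectic metric and a complete balanced metric, while no neighborhood of its exceptional set admits a K\"ahler metric.
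\end{theorem}

Hence both the Streets--Tian and the Fino--Vezzoni statements fail for $1$-convex manifolds. For $n=3$ one may take a suitable resolution of a neighborhood of the origin in the hypersurface
\begin{equation}\label{eq:explicit}
z_0^3(z_1^2+z_2^2+z_3^2)+z_1^5+z_2^5+8z_3^5=z_0^7 .
\end{equation}
The next result locates the obstruction in $H^2(M,\OO)$.

\begin{theorem}\label{thm:criterion}
A $1$-convex manifold $M$ is K\"ahler if and only if it has a taming form $\Omega$ for which $\Omega^{0,2}$ is $\bar\partial$-exact. In this case the de Rham class of $\Omega$ contains a complete K\"ahler form. In particular, Problem \ref{prob} has an affirmative answer on all of $M$ when $S$ contracts to rational singularities.
\end{theorem}

Near $S$ one can go beyond rational singularities by changing the class of $\Omega$. The terms in the following statement are recalled in Section \ref{sec:prelim}.

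\begin{theorem}\label{thm:DB}
Let $M$ be a Hermitian-symplectic $1$-convex manifold. Suppose that
\begin{enumerate}
\item the singularities obtained by contracting $S$ are Du Bois;
\item their dual complex $\Delta$ satisfies $H^2(\Delta,\R)=0$.
\end{enumerate}
Then $S$ has a K\"ahler neighborhood. Already in dimension $3$, the conclusion fails if either of the two conditions is omitted.
\end{theorem}

Let us indicate how the proofs go. The tangent cone of \eqref{eq:explicit} is the cone over a quintic surface with one node. After blowing up the origin and taking a small resolution, we get a threefold whose exceptional set is a smooth projective surface $S$ containing a $(-2)$-curve $C$. This curve is homologically nontrivial near $S$, which suffices to build a taming form. On the other hand, there is a meromorphic $3$-form with a double pole along $S$, and its residue class is a nonzero multiple of $[C]$. Closed $(1,1)$-forms annihilate this class for reasons of type, so none of them is positive on $C$. In a second example the singularity is log canonical, and Green's formula takes the place of the residue. For the positive results, we compare the taming form with a closed $(1,1)$-form on a resolution of each subvariety of $S$, and then glue potentials by induction on the dimension.

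The gluing procedure is that of Demailly and P\u aun \cite{DP} and Collins and Tosatti \cite{CT}; a related neighborhood criterion for pluriclosed threefolds appears in \cite{RT}. Spoiling the K\"ahler property by a choice of small resolutions is a classical device, and the form of Green's formula that we use is the one underlying Beilinson's regulator \cite{Beilinson}.

\section{Preliminaries}\label{sec:prelim}

We write $dd^c=\frac{\sqrt{-1}}{\pi}\partial\bar\partial$, so that $dd^c\log|z|=\delta_0$ on $\C$. Two real pluriclosed $(1,1)$-forms have the same {\em Aeppli class} if they differ by $(d\beta)^{1,1}$ for a real $1$-form $\beta$.

Let $M^n$ be $1$-convex, and let $\pi:M\to Z$ be the contraction of $S$ onto a normal Stein space \cite{Grauert}. Pulling back a function from $Z$, we fix a smooth plurisubharmonic exhaustion $\rho\geq0$ of $M$ which is strictly plurisubharmonic on $M\setminus S$. Since $Z$ is Stein, we have $H^2(M,\OO)=H^0(Z,R^2\pi_*\OO)$. This group vanishes if $Z$ has rational singularities.

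Let $U$ be the preimage of a union of small balls around the points of $\pi(S)$. By Hironaka's Chow lemma \cite{Hironaka} and resolution of singularities, there is a composition $\mu:U'\to U$ of blow-ups with smooth centers over $S$ such that $E=\mu^{-1}(S)$ is a simple normal crossing divisor with projective components. In particular, every subvariety of $S$ is Moishezon. If the balls are small enough, $U'$ retracts by deformation onto $E$. The {\em dual complex} $\Delta$ has a $k$-cell for each component of an intersection of $k+1$ components of $E$. Following Steenbrink \cite{Steenbrink}, the singularities of $Z$ are {\em Du Bois} if
\begin{equation}\label{eq:DB}
H^i(U',\OO)\longrightarrow H^i(E,\OO_E)\quad\text{is an isomorphism for all } i>0,
\end{equation}
where $E$ is reduced. Log canonical singularities are Du Bois \cite{KK}.

We need one consequence of the numerical description of the K\"ahler cone.

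\begin{lemma}[{\cite{DP}; see also \cite[Lemma 2.1]{Streets}}]\label{lem:DP}
On a compact K\"ahler manifold, let $\alpha$ be a closed real $(1,1)$-form whose Aeppli class contains a pluriclosed metric. Then $\alpha+dd^c\varphi>0$ for some smooth function $\varphi$.
\end{lemma}

The next two lemmas produce all the metrics on our examples. The first says that positivity only has to be checked along $S$.

\begin{lemma}\label{lem:extend}
Let $\eta$ be a closed real $2$-form on $M$ such that $\eta^{1,1}$ is positive definite on $T_xM$ for every $x\in S$. Then there is a smooth function $\chi$ such that $\eta^{1,1}+dd^c\chi(\rho)$ is a complete Hermitian metric.
\end{lemma}

\begin{proof}
The form $\eta^{1,1}$ is positive near $S$, while $dd^c\rho$ is nonnegative everywhere and positive outside $S$. By compactness, there is a nondecreasing function $c(t)\geq0$ with $\eta^{1,1}+c(t)\,dd^c\rho>0$ on $\{\rho\leq t\}$. Choose $\chi$ with $\chi'\geq c$ and $\chi''\geq1$. Then
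$$
\eta^{1,1}+dd^c\chi(\rho)=\eta^{1,1}+\chi'(\rho)\,dd^c\rho+\chi''(\rho)\,d\rho\wedge d^c\rho>d\rho\wedge d^c\rho .
$$
In this metric the proper function $\rho$ has bounded gradient, so the metric is complete.
\end{proof}

\begin{lemma}\label{lem:metrics}
Let $A\subset S$ be a compact complex submanifold of codimension at least $2$ in $M$. Let $h\geq0$ be a closed $(1,1)$-form on $M$ which is positive on $M\setminus A$.
\begin{enumerate}
\item $M$ admits a complete balanced metric.
\item If there is a closed real $2$-form $\eta$ on $M$ such that $\eta^{1,1}$ is positive on $\ker h$ at every point of $A$, then $M$ admits a complete Hermitian-symplectic metric.
\end{enumerate}
\end{lemma}

\begin{proof}
For (2), compactness of the unit sphere bundle over $S$ gives $\eta^{1,1}+Nh>0$ along $S$ for large $N$. Now apply Lemma \ref{lem:extend} to $\eta+Nh$.

For (1), put $h_1=h+dd^c(\rho^2)\geq 2\,d\rho\wedge d^c\rho$. Fix a Hermitian metric $\gamma$ and a compactly supported smooth function $u$ which agrees near $A$ with the squared distance to $A$. Along $A$ we have $u=0$ and $du=0$, so there
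$$
dd^c(u\gamma^{n-2})=dd^cu\wedge\gamma^{n-2}.
$$
At a point of $A$, the eigenvalues $\lambda_1,\ldots,\lambda_n$ of $dd^cu$ are nonnegative, and at least two are positive. The eigenvalues of $dd^cu\wedge\gamma^{n-2}$ are positive multiples of the sums $\sum_{j\neq i}\lambda_j$. Thus $dd^c(u\gamma^{n-2})$ is positive definite near $A$. It follows that the closed form
$$
Nh_1^{n-1}+dd^c(u\gamma^{n-2})
$$
is positive definite on $M$ for large $N$. It is the $(n-1)$-st power of a Hermitian metric \cite{Michelsohn}, which is therefore balanced. Outside a compact set this metric is a constant multiple of $h_1$, so it is complete.
\end{proof}

\section{A K\"ahler criterion along the exceptional set}

In this section $M$ is $1$-convex and $\om$ is a pluriclosed metric on $M$. We say that a closed real $(1,1)$-form $\alpha$ on $M$ {\em matches} $\om$ if $g^*\alpha$ and $g^*\om$ have the same Aeppli class for every holomorphic map $g:W\to S$ from a projective manifold. We first consider a single subvariety.

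\begin{lemma}\label{lem:big}
Suppose that $\alpha$ matches $\om$, and let $V\subset S$ be an irreducible subvariety of positive dimension. Then there are a proper analytic subset $V_1\subset V$ containing the singular locus, a constant $c>0$, and a smooth function $\psi$ on $V\setminus V_1$, bounded above, such that
$$
\alpha+dd^c\psi\geq c\,\om\quad\text{on }V\setminus V_1 .
$$
\end{lemma}

\begin{proof}
Since $V$ is Moishezon, there is a composition of blow-ups $g:W\to V$ with $W$ smooth and projective. As for any such map, there is an effective divisor $D$ on $W$ such that $\OO(-D)$ has a metric whose curvature form $\Theta$ is positive on $\ker dg$. For small $\delta>0$, the form $g^*\om+\delta\Theta$ is then a pluriclosed metric on $W$. It lies in the Aeppli class of $g^*\alpha+\delta\Theta$. By Lemma \ref{lem:DP}, there are a smooth function $\varphi$ and a constant $c>0$ with
$$
g^*\alpha+\delta\Theta+dd^c\varphi\geq c\,g^*\om .
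$$
If $s_D$ is the canonical section of $\OO(D)$, then $\Theta=dd^c\log\|s_D\|$ outside $D$. Choose $V_1$ to contain $g(D)$ and the set over which $g$ is not an isomorphism, and take $\psi=\varphi+\delta\log\|s_D\|$.
\end{proof}

\begin{proposition}\label{prop:glue}
If $\alpha$ matches $\om$, then $\alpha+dd^cf$ is a complete K\"ahler form on $M$ for some smooth function $f$.
\end{proposition}

\begin{proof}
We claim that, for every compact analytic set $A\subset S$, there is a smooth function $f$ on $M$ such that $\alpha+dd^cf>0$ in a neighborhood of $A$. The case $A=S$ and Lemma \ref{lem:extend} then give the proposition.

The claim is clear for finite $A$, and we use induction on $\dim A$. Apply Lemma \ref{lem:big} to each component of $A$ of maximal dimension. We obtain an analytic set $A_1\subset A$ of smaller dimension, containing the singular locus and all the other components, and a smooth function $\psi$ on $A\setminus A_1$, bounded above, with $\alpha+dd^c\psi\geq c\,\om$.

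Near $A$ there is a function $\lambda$, smooth outside $A_1$ and with logarithmic poles along $A_1$, such that $dd^c\lambda\geq-C\om$; see \cite[Lemma 2.1]{DP}. After adding a small positive multiple of $\lambda$ to $\psi$, we may assume that $\psi\to-\infty$ at $A_1$, while $\alpha+dd^c\psi$ is still positive on $A\setminus A_1$. The set $A\setminus A_1$ is a closed submanifold of $M\setminus A_1$. Extend $\psi$ smoothly to a neighborhood of it, and add the squared distance to it multiplied by a sufficiently large smooth function. Then $\alpha+dd^c\psi$ is positive on all of $T_xM$ for $x\in A\setminus A_1$.

By induction, there are a smooth function $f_1$ on $M$ and an open set $U_1\supset A_1$ on which $\alpha+dd^cf_1>0$. Subtracting a constant from $f_1$, we arrange that
$$
f_1<\psi-1\quad\text{on the compact set }A\setminus U_1 .
$$
Since $\psi\to-\infty$ at $A_1$, there is an open set $U_2$ with $A_1\subset U_2\Subset U_1$ and
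$$
\psi<f_1-1\quad\text{on }A\cap\partial U_2 .
$$
Let $\widetilde{\max}$ be a regularized maximum which equals the maximum when its arguments differ by at least $1$. Define $f=f_1$ on $U_2$ and $f=\widetilde{\max}(f_1,\psi)$ outside $U_2$. This is smooth on a small neighborhood of $A$, and it equals $\psi$ near $A\setminus U_1$. At points of $A\cap(U_1\setminus U_2)$, both $\alpha+dd^cf_1$ and $\alpha+dd^c\psi$ are positive, and hence so is $\alpha+dd^cf$. Thus $\alpha+dd^cf>0$ along $A$. A cut-off function extends $f$ to $M$, which proves the claim.
\end{proof}

\section{Du Bois singularities and real $(1,1)$-classes}

We keep the notation $\mu:U'\to U$ and $E$ of Section \ref{sec:prelim}, and identify $H^2(U')$ with $H^2(E)$. We use the following facts about the mixed Hodge structure of $E$; see \cite{PS}. One has
$$
W_0H^2(E,\R)=H^2(\Delta,\R),\qquad
F^1H^2(E,\C)=\ker\big(H^2(E,\C)\to H^2(E,\OO_E)\big).
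$$
There is Deligne's decomposition $H^2(E,\C)=\bigoplus I^{p,q}$, where $p,q\geq0$ and $p+q\leq2$. It satisfies $I^{p,q}\subset F^p$ and $I^{0,0}=W_0\otimes\C$, and the conjugate of $I^{p,q}$ agrees with $I^{q,p}$ modulo $I^{0,0}$. Restriction to a component of $E$ sends $I^{p,q}$ into $H^{p,q}$.

\begin{proposition}\label{prop:DB}
Assume \eqref{eq:DB} and $H^2(\Delta,\R)=0$. If $\Omega$ is a taming form on $U$, then some closed real $(1,1)$-form $\alpha$ on $U$ matches $\om=\Omega^{1,1}$.
\end{proposition}

\begin{proof}
Put $a=\mu^*[\Omega]$, and let $a'$ be its component in $I^{1,1}$. Since $I^{0,0}=0$, conjugation exchanges $I^{p,q}$ and $I^{q,p}$, so $a'$ is real. A holomorphic map $g':W'\to E$ from a connected projective manifold has its image in one component of $E$. Therefore
\begin{equation}\label{eq:type}
g'^*a'=(g'^*a)^{1,1}.
\end{equation}

In particular, $a'$ and $a$ have the same degree on every compact curve in $E$, so $a'$ vanishes on the curves contracted by $\mu$. Applying the formula for the second cohomology of a blow-up to each step of $\mu$, we get $a'=\mu^*b$ with $b\in H^2(U,\R)$.

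As $a'\in F^1$, its image in $H^2(E,\OO_E)$ is zero. By \eqref{eq:DB}, so is its image in $H^2(U',\OO)$. Since $U$ is smooth, $\mu^*:H^2(U,\OO)\to H^2(U',\OO)$ is an isomorphism. Hence $b$ maps to zero in $H^2(U,\OO)$, and it is represented by a closed real $(1,1)$-form $\alpha$.

Now let $g:W\to S$ be a holomorphic map from a connected projective manifold. Resolving a component of $W\times_UU'$ which dominates $W$, we obtain a projective manifold $W'$, a surjection $W'\to W$, and a lift $g':W'\to E$. The map $H^2(W)\to H^2(W')$ is injective and preserves types. So \eqref{eq:type} gives $g^*b=(g^*[\Omega])^{1,1}$. In other words,
$$
g^*\Omega=g^*\alpha+\tau+\bar\tau+d\beta
$$
for a holomorphic $2$-form $\tau$ and a real $1$-form $\beta$. The $(1,1)$-part of this identity is $g^*\om=g^*\alpha+(d\beta)^{1,1}$, as required.
\end{proof}

\section{Residues along a nodal quintic}\label{sec:quintic}

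Write $z=(z_0,z')\in\C^4$ and $Q(z')=z_1^2+z_2^2+z_3^2$. Let $P(z')$ be a homogeneous quintic, and set
$$
F=z_0^3Q(z')+P(z'),\qquad f=F-z_0^7 .
$$
The surface $S_0=\{F=0\}\subset\PP^3$ has a node at $q=[1:0:0:0]$. In this section we assume that $S_0$ is smooth elsewhere.

This holds for the quintic $P=z_1^5+z_2^5+8z_3^5$ in \eqref{eq:explicit}. Indeed, there is no singular point with $z_0=0$. At a singular point with $z_0=1$, the equations $\partial F/\partial z_i=0$ for $i=1,2,3$ give
$$
Q=(2/5)^{2/3}\big(e_1+e_2+\tfrac14e_3\big),
$$
where each $e_i$ is zero or a cube root of unity, and $e_i=0$ exactly when $z_i=0$. The equation $\partial F/\partial z_0=0$ gives $Q=0$. Since $|e_1+e_2|\geq1$ unless $e_1=e_2=0$, we get $z'=0$.

Let $Y$ be the strict transform of $\{f=0\}$ in the blow-up of $\C^4$ at the origin. Writing $z=vx$, with $x$ in an affine chart of $\PP^3$, its equation is $F(x)=v^2x_0^7$. The divisor $\{v=0\}$ is $S_0$, so $Y$ is smooth along $S_0\setminus\{q\}$. In the chart $x_0=1$, the Morse lemma provides coordinates $w=w(x')$ centered at $q$ in which $Y$ is
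\begin{equation}\label{eq:node}
w_1^2+w_2^2+w_3^2=v^2 .
\end{equation}
With $a=w_1+\sqrt{-1}w_2$ and $b=w_1-\sqrt{-1}w_2$, this reads $ab=(v-w_3)(v+w_3)$. We take the small resolution covered by two charts with coordinates $(a,s,v)$ and $(b,s',v)$, where $s'=1/s$ and
\begin{equation}\label{eq:charts}
w_3=v-as,\quad b=s(2v-as);\qquad\quad w_3=bs'-v,\quad a=s'(2v-bs').
\end{equation}
It replaces $q$ by a rational curve $C$ with affine coordinate $s$. The divisor $S=\{v=0\}$ is now smooth. It is the blow-up of $S_0$ at $q$, so it is projective, and $C^2=-2$ on $S$.

Let $M$ be the part of this resolution over a small ball $\{|z|<r\}$. For small $r$, it is a smooth $1$-convex threefold with exceptional set $S$. The Poincar\'e residue
$$
\Phi=\operatorname{Res}\frac{dz_0\wedge dz_1\wedge dz_2\wedge dz_3}{f}
$$
is a holomorphic, hence closed, $3$-form on $M\setminus S$. Let $p:L\to S$ be the circle bundle bounding a tubular neighborhood of $S$. Integration along its fibers gives a class
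$$
R=p_*[\Phi|_L]\in H^2(S,\C),
$$
which does not depend on the tubular neighborhood. Its value on a $2$-cycle $\Gamma$ is the integral of $\Phi$ over the tube $p^{-1}(\Gamma)$.

\begin{lemma}\label{lem:residue}
The class $R$ is a nonzero multiple of the Poincar\'e dual of $C$.
\end{lemma}

\begin{proof}
The polynomial $f$ is odd. Thus $\iota(z)=-z$ preserves $\{f=0\}$, and $\iota^*\Phi=-\Phi$. The involution $\iota$ extends to $M\setminus C$ as $v\mapsto-v$. It fixes $S\setminus C$ pointwise and acts by $-1$ on its normal bundle. If $\Gamma$ is a cycle in $S\setminus C$, form the tube over $\Gamma$ using an $\iota$-invariant metric. Then $\iota$ rotates each of its circles by $\pi$, and so preserves the oriented tube. Hence the integral of $\Phi$ over the tube is zero.

This shows that $R$ restricts to zero on $S\setminus C$. By the Thom isomorphism, the kernel of $H^2(S)\to H^2(S\setminus C)$ is spanned by the dual of $C$. It remains to prove that $R$ does not vanish on $C$.

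Let $S^2\subset\R^3$ be the unit sphere. For $0<|v|\leq\varepsilon$ and $\xi\in S^2$, the point $w=v\xi$ satisfies \eqref{eq:node}. In the charts \eqref{eq:charts} it has
$$
a=v(\xi_1+\sqrt{-1}\xi_2),\qquad b=v(\xi_1-\sqrt{-1}\xi_2),\qquad
s=\frac{\xi_1-\sqrt{-1}\xi_2}{1+\xi_3}.
$$
We therefore get a smooth map $j:\{|v|\leq\varepsilon\}\times S^2\to M$. It is transverse to $S$, and it sends $j^{-1}(S)=\{0\}\times S^2$ diffeomorphically onto $C$. So its boundary is homologous in $M\setminus S$ to the tube over $C$.

In the chart $x_0=1$ we have $dz_0\wedge\cdots\wedge dz_3=v^3\,dv\wedge dx_1\wedge dx_2\wedge dx_3$ and $f=v^5(F-v^2)$. If $J(w)$ denotes the Jacobian of $x'$ with respect to $w$, then
$$
\Phi=\pm J(w)\,\frac{dv}{v^2}\wedge\frac{dw_1\wedge dw_2}{2w_3},
\qquad
j^*\Phi=\pm J(v\xi)\,\frac{dv}{2v}\wedge dA,
$$
where $dA=d\xi_1\wedge d\xi_2/\xi_3$ is the area form of $S^2$. By Cauchy's formula,
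$$
\int_{\{|v|=\varepsilon\}\times S^2}j^*\Phi=\pm4\pi^2\sqrt{-1}\,J(0)\neq0 .
$$
This proves the lemma.
\end{proof}

\begin{proposition}\label{prop:quintic}
Every closed $(1,1)$-form $\kappa$ defined in a neighborhood of $S$ in $M$ satisfies $\int_C\kappa=0$. Consequently, no such neighborhood is K\"ahler.
\end{proposition}

\begin{proof}
Take a closed tubular neighborhood inside the domain of $\kappa$. Then $\kappa|_L$ is cohomologous to $p^*(\kappa|_S)$. The form $\kappa\wedge\Phi$ has type $(4,1)$ on a threefold, so it is zero. Hence
$$
0=\int_L\kappa\wedge\Phi=\pm\int_S[\kappa|_S]\cup R .
$$
By Lemma \ref{lem:residue}, the right hand side is a nonzero multiple of $\int_C\kappa$.
\end{proof}

\section{Green's formula and a log canonical example}\label{sec:lc}

In this section we start from the hypersurface $z_0z_1z_2z_3+G(z)=0$, where
$$
G=\sum_kz_k^5+c_1\sum_{k\neq l}z_k^4z_l+c_2\sum_{k\neq l}z_k^3z_l^2 .
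$$
The constants $c_1$ and $c_2$ are determined by
\begin{equation}\label{eq:edge}
t^5+c_1t^4+c_2t^3+c_2t^2+c_1t+1=(t+1)(t+2)(t+\tfrac12)(t+3)(t+\tfrac13).
\end{equation}
The blow-up $Y$ of the hypersurface at the origin has equation $x_0x_1x_2x_3+vG(x)=0$. The divisor $\{v=0\}$ is the union of the four coordinate planes $P_i=\{x_i=0\}$ in $\PP^3$. On the line $P_i\cap P_j$ we use the coordinate
$$
t_{ij}=x_k/x_l,\qquad (i,j,k,l)\text{ an even permutation of }(0,1,2,3).
$$
Note that $t_{ji}=1/t_{ij}$.

The singular points of $Y$ on $\{v=0\}$ are the zeros of $G$ on these six lines. By \eqref{eq:edge}, each line contains five simple zeros, and none of them is a vertex. Near such a point $Y$ has the form $xy=uv$, and the two planes are $\{x=v=0\}$ and $\{y=v=0\}$. One small resolution has the charts
$$
(u,s,y)\ \text{ with }x=us,\ v=sy;\qquad\quad (x,s',v)\ \text{ with }u=xs',\ y=s'v .
$$
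It blows up the second plane at the node and leaves the first one unchanged. The other small resolution does the opposite. In both cases $\{v=0\}$ becomes a reduced simple normal crossing divisor.

We assign a node $p\in P_i\cap P_j$ to $P_i$ if $|t_{ij}(p)|>1$, and to $P_j$ if $|t_{ij}(p)|<1$. The node with $t_{ij}=-1$ is assigned to either plane. At each node we take the small resolution which blows up the assigned plane, and we call the exceptional curve $C_p$.

Let $M$ be the part of the resulting threefold over a small ball. Its exceptional set is $S=\bigcup S_i$, where $S_i$ is $P_i$ blown up at the nodes assigned to it. The curves $\ell_{ij}=S_i\cap S_j$ are the strict transforms of the lines, and the dual complex is the boundary of a tetrahedron. The Poincar\'e residue of the hypersurface has simple poles along $S$. So the singularity is log canonical, and hence Du Bois.

\begin{lemma}\label{lem:lc-metrics}
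If the ball is small enough, then $M$ is Hermitian-symplectic and balanced.
\end{lemma}

\begin{proof}
On each line $P_i\cap P_j$, both planes receive at least one node. Hence we can choose numbers $a_p>0$ such that, for every ordered pair $(i,j)$, the sum of $a_p$ over the nodes of $P_i\cap P_j$ assigned to $P_i$ is $1$. Let $b_i\in H^2(S_i,\R)$ be the dual of $-\sum a_pC_p$, summed over all nodes assigned to $P_i$. It has degree $a_p$ on each of these curves $C_p$, and degree $-1$ on each $\ell_{ij}$.

Thus the classes $b_i$ agree on the double curves. In the Mayer--Vietoris spectral sequence of $S$, they define an element of $E_2^{0,2}$. We have $E_2^{2,1}=E_2^{3,0}=0$, since the triple intersections are points and there is no quadruple intersection. So the $b_i$ come from a class on $S$. After shrinking the ball, this class extends to $M$.

Represent it by a closed real $2$-form $\eta$. The curves $C_p$ are disjoint and $\int_{C_p}\eta>0$. Adding an exact form, we may assume that $\eta$ restricts to a positive area form on each of them. Let $h$ be the pull-back of a K\"ahler form on the blow-up of $\C^4$. It is positive outside $\bigcup C_p$, and its kernel along $C_p$ is the tangent space of $C_p$. Now apply Lemma \ref{lem:metrics}.
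\end{proof}

\begin{proposition}\label{prop:lc}
For a node $p\in P_i\cap P_j$, put $m_p=\big|\log|t_{ij}(p)|\big|$. Every closed $(1,1)$-form $\kappa$ defined near $S$ satisfies
$$
\sum_pm_p\int_{C_p}\kappa=0 .
$$
Consequently, no neighborhood of $S$ is K\"ahler.
\end{proposition}

\begin{proof}
Fix $i$ and work on $S_i$. For $j\neq i$, let $u_j=\log\|x_j\|$, where the norm is that of the Fubini--Study metric on $\OO(1)$. Then $dd^cu_j=[D_j]-\theta$. Here $\theta$ is a smooth form independent of $j$, and $D_j$ is the sum of $\ell_{ij}$ and the curves $C_p$ over the nodes of $P_i\cap P_j$ assigned to $P_i$.

For distinct $j,k\neq i$, the $1$-form $u_k\,d^cu_j-u_j\,d^cu_k$ is integrable, and as currents
\begin{equation}\label{eq:green}
\big(d(u_k\,d^cu_j-u_j\,d^cu_k)\big)^{1,1}=u_k\big([D_j]-\theta\big)-u_j\big([D_k]-\theta\big).
\end{equation}
This is the Leibniz rule, because $du_k\wedge d^cu_j-du_j\wedge d^cu_k$ has no $(1,1)$-part. To justify it, note that $D_j$ and $D_k$ meet in a single point, transversally. Away from this point, one of the two functions is smooth. Near it they are $\log|w_1|$ and $\log|w_2|$ up to smooth terms, so the singular products are tensor products of currents in one variable.

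Pairing \eqref{eq:green} with $\kappa$ and using Stokes' theorem, we get
$$
\int_{D_j}u_k\,\kappa-\int_{D_k}u_j\,\kappa=\int_{S_i}(u_k-u_j)\,\theta\wedge\kappa .
$$
Let $(i,j,k,l)$ be even, and add these identities for the pairs $(j,k)$, $(k,l)$ and $(l,j)$. The right hand sides cancel. Since $u_k-u_l=\log|t_{ij}|$ on $D_j$, and similarly on $D_k$ and $D_l$, we obtain
$$
\sum_{j\neq i}\int_{\ell_{ij}}\log|t_{ij}|\,\kappa+\sum_{p\text{ assigned to }P_i}m_p\int_{C_p}\kappa=0 .
$$
Now sum over $i$. The integrals over the double curves cancel because $t_{ji}=1/t_{ij}$, and the stated identity follows. The numbers $m_p$ are nonnegative and not all zero, so $\kappa$ cannot be positive.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We carry out the construction of Section \ref{sec:quintic} over the base $B=\PP^{n-3}$, which is a point when $n=3$. Consider the negative vector bundle
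$$
\mathcal E=\OO_B(-1)\oplus\OO_B(-2)^{\oplus3}
$$
with fiber coordinates $z_0$ and $z'$. Let $P_y(z')$ be a homogeneous quintic in $z'$ whose coefficients are sections of $\OO_B(3)$, evaluated at $y\in B$. All three terms of
$$
f=z_0^3Q(z')+P_y(z')-z_0^7
$$
take values in $\OO_B(-7)$. So $\{f=0\}$ is an $n$-dimensional hypersurface in the total space of $\mathcal E$. Let $Y$ be its strict transform in the blow-up of the zero section. It meets the exceptional divisor $\PP(\mathcal E)$ in
$$
S_0=\{x_0^3Q(x')+P_y(x')=0\}.
$$

The linear system spanned by $x_0^3Q$ and all the quintics $P_y$ has base locus $\Sigma=\{x'=0\}\cong B$. Fix $y_0\in B$. By Bertini's theorem, we can choose $P_y$ so that both $S_0$ and its fiber over $y_0$ are smooth outside $\Sigma$. Then $Y$ is smooth along $S_0\setminus\Sigma$.

Near a point of $\Sigma$, the equation of $Y$ is $Q(x')+P_y(x')=v^2$. By the Morse lemma with parameters, $Y$ is locally the product of an open set of $B$ with the node \eqref{eq:node}. Its two local small resolutions correspond to the two rulings of the quadric $Q=v^2$. Since $B$ is simply connected, we can choose one ruling consistently along $\Sigma$. The resulting small resolution replaces $\Sigma$ by a $\PP^1$-bundle $A\to\Sigma$, which has codimension $2$. By \eqref{eq:charts}, the divisor $S=\{v=0\}$ is the blow-up of $S_0$ along $\Sigma$. It is a projective manifold containing $A$.

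Since $\mathcal E$ is negative, its zero section contracts to a point of a Stein space. Let $M$ be the part of our resolution over a small Stein neighborhood of that point. We take the neighborhood so small that $M$ is smooth and lies in a tubular neighborhood of $S$. Then $M$ is $1$-convex with exceptional set $S$.

Let $h$ be the pull-back to $M$ of a K\"ahler form on the blow-up of $\mathcal E$, which is quasi-projective. It is positive outside $A$. By \eqref{eq:charts}, its kernel along $A$ is the tangent space to the fibers of $A\to\Sigma$. Let $\eta$ be the pull-back of a K\"ahler form on $S$ by a smooth retraction $M\to S$. Then $\eta$ is closed, and $\eta^{1,1}$ is positive on $\ker h\subset TS$. By Lemma \ref{lem:metrics}, $M$ has a complete Hermitian-symplectic metric and a complete balanced metric.

Finally, near its exceptional surface, the fiber of $M$ over $y_0$ is the smooth threefold of Section \ref{sec:quintic} with $P=P_{y_0}$. A K\"ahler metric on a neighborhood of $S$ would restrict to a K\"ahler metric near that surface, contrary to Proposition \ref{prop:quintic}.
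\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
A K\"ahler form is a taming form with $\Omega^{0,2}=0$. Conversely, let $\Omega$ be a taming form with $\Omega^{0,2}=\bar\partial\beta$, where $\beta$ is a $(0,1)$-form. Then $\alpha=\Omega-d(\beta+\bar\beta)$ is a closed real $(1,1)$-form in the Aeppli class of the pluriclosed metric $\Omega^{1,1}$. In particular, it matches this metric. Proposition \ref{prop:glue} gives a complete K\"ahler form $\alpha+dd^cf$, which is cohomologous to $\Omega$. If the contracted singularities are rational, then $H^2(M,\OO)=0$, so $\Omega^{0,2}$ is $\bar\partial$-exact for every taming form.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:DB}]
Under (1) and (2), Proposition \ref{prop:DB} gives a closed form matching the given metric on a $1$-convex neighborhood $U$ of $S$. By Proposition \ref{prop:glue}, applied to each component of $U$, this neighborhood is K\"ahler.

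For the threefold of Theorem \ref{thm:main}, blowing up $C$ gives an exceptional divisor with two projective components, which meet along one curve. Its dual complex is a segment. This threefold therefore satisfies (2), and shows that (1) cannot be omitted. The threefold of Section \ref{sec:lc} satisfies (1). By Lemma \ref{lem:lc-metrics} and Proposition \ref{prop:lc}, it shows that (2) cannot be omitted.
\end{proof}

```

The bibliography continues as follows, replacing the last line above.

```latex
\bibitem{Coltoiu}
M. Col\c toiu,
\emph{On $1$-convex manifolds with $1$-dimensional exceptional set},
Rev. Roumaine Math. Pures Appl. \textbf{43} (1998), 97--104.

\bibitem{CM}
D. Conti and L. Marigliano,
\emph{Pluriclosed and balanced metrics on compact complex manifolds},
arXiv:2612.39756.

\bibitem{DP}
J.-P. Demailly and M. P\u aun,
\emph{Numerical characterization of the K\"ahler cone of a compact K\"ahler manifold},
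Ann. of Math. \textbf{159} (2004), 1247--1274.

\bibitem{FV}
A. Fino and L. Vezzoni,
\emph{Special Hermitian metrics on compact solvmanifolds},
J. Geom. Phys. \textbf{91} (2015), 40--53.

\bibitem{Grauert}
H. Grauert,
\emph{\"Uber Modifikationen und exzeptionelle analytische Mengen},
Math. Ann. \textbf{146} (1962), 331--368.

\bibitem{Hironaka}
H. Hironaka,
\emph{Flattening theorem in complex-analytic geometry},
Amer. J. Math. \textbf{97} (1975), 503--547.

\bibitem{KK}
J. Koll\'ar and S. J. Kov\'acs,
\emph{Log canonical singularities are Du Bois},
J. Amer. Math. Soc. \textbf{23} (2010), 791--813.

\bibitem{Kwong}
J. Kwong,
\emph{The Fino--Vezzoni conjecture on homogeneous spaces},
arXiv:2608.08665.

\bibitem{Michelsohn}
M. L. Michelsohn,
\emph{On the existence of special metrics in complex geometry},
Acta Math. \textbf{149} (1982), 261--295.

\bibitem{PS}
C. A. M. Peters and J. H. M. Steenbrink,
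\emph{Mixed Hodge Structures},
Springer, Berlin, 2008.

\bibitem{RT}
Ren and Tang,
\emph{A K\"ahler criterion for compact pluriclosed threefolds},
arXiv:2612.20003.

\bibitem{Steenbrink}
J. H. M. Steenbrink,
\emph{Mixed Hodge structures associated with isolated singularities},
Proc. Sympos. Pure Math. \textbf{40}, Part 2 (1983), 513--536.

\bibitem{Streets}
J. Streets,
\emph{Pluriclosed flow on K\"ahler manifolds},
arXiv:2611.11614.

\bibitem{ST}
J. Streets and G. Tian,
\emph{A parabolic flow of pluriclosed metrics},
Int. Math. Res. Not. IMRN 2010, no. 16, 3101--3133.

\bibitem{Verbitsky}
M. Verbitsky,
\emph{Rational curves and special metrics on twistor spaces},
Geom. Topol. \textbf{18} (2014), 897--909.

\end{thebibliography}
\end{document}
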